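\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Algo}{Algorithm}
\numberwithin{equation}{section}

\begin{document}
\title{Brownian first-passage times to a curved boundary:\\ a short analysis of the Herrmann--Tanr\'e algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann and Tanr\'e approximate the first-passage time of the Brownian motion to a curved boundary by running the path to successive straight lines until it is within $\epsilon$ of the curve. They bound the mean number of steps by $C\sqrt{|\log\epsilon|}$ for non-decreasing boundaries and, by a separate argument, by $C|\log\epsilon|$ for boundaries with bounded derivative. We derive both bounds from one elementary recursion and Markov's inequality. The shorter proof gives the stronger estimate $\log_2\log(1/\epsilon)+O(1)$ in both cases, and it removes the smallness assumptions of the second case. For the first algorithm, the leading term is exact when the boundary has a positive derivative.
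\end{abstract}

\section*{Introduction}
The firing of a neuron, the activation of a barrier option and the failure of a device are all commonly modelled by the first time a diffusion reaches a moving threshold. A change of time and space often reduces such a problem to the study of
\[
\tau_\varphi=\inf\{t>0:\ B_t=\varphi(t)\},
\]
where $B$ is a standard Brownian motion and $\varphi:\mathbb{R}_+\to\mathbb{R}$ is a continuous function. Throughout the paper we assume
\begin{equation}\label{H1}
\varphi(0)>0.\tag{H1}
\end{equation}
The law of $\tau_\varphi$ is rarely explicit, and several ways of approximating it have been developed.

\subsubsection*{Approximation of the density and of the path}
The density can be approached by the method of images (Lerche \cite{Lerche}, Daniels \cite{Daniels}) or by integral equations (Durbin \cite{Durbin}). To produce samples one may instead discretize the path and correct for the crossings missed between grid points (Gobet \cite{Gobet}, Gobet and Menozzi \cite{GM}).

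\subsubsection*{Approximation by successive lines}
Herrmann and Tanr\'e \cite{HT} proposed a method without a grid, related to Muller's walk on spheres \cite{Muller}. One draws a line below the boundary, samples the time at which $B$ hits it, and starts again until the gap to the boundary is at most $\epsilon$. The lines are horizontal if $\varphi$ is non-decreasing and tilted otherwise.

The two theorems of \cite{HT}, numbered 1.1 and 2.1 in the arXiv version, control the error and the mean number of steps. Most of the work lies in the number of steps. For horizontal lines, the $n$-th step is compared with an iterated sum of independent variables $\log(4G_k^2)$, with $G_k$ Gaussian, and the fourth moment of this sum is estimated. For tilted lines, a logarithmic potential is used, which requires estimating an inverse Gaussian integral in two regimes. The method has since become part of simulation schemes for diffusions \cite{KDB} and jump-diffusions \cite{DKM}, and the cost analysis in \cite{DKM} relies on the $|\log\epsilon|$ bound. We know of no proof of these bounds other than the original ones.

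\subsubsection*{A new proof}
We show that in both algorithms a suitably weighted step length $Y_n$ satisfies
\[
Y_{n+1}\le \xi_n\min(Y_n,Y_n^2),\qquad \xi_n\overset{(d)}{=}\frac1{4G^2},
\]
where $G$ denotes a standard Gaussian variable. The linear bound contracts a small moment of $Y_n$. The quadratic bound halves the order of that moment without increasing its value. Using first one and then the other, we conclude by Markov's inequality.

Several ingredients are borrowed. The algorithms, their realization on a Brownian path and the error estimate come from \cite{HT}, as does the role of the inequality $\E[\log(4G^2)]>0$. We reprove all that we need from there. Turning a negative logarithmic mean into a contracting small moment is a classical device for random recursions, see \cite{Kesten,DF}, and counting squarings is familiar from Newton's method. Our contribution is the choice of the weights, and the moment argument which exploits the two bounds together.

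Besides the strong Markov property, we use two facts about the Brownian motion \cite[Sections 2.8 and 3.5.C]{KS}.
\begin{itemize}
\item[(a)] The maximum of $B$ on $[0,t]$ has the law of $\sqrt t\,|G|$, and the hitting time of a level $h\ge0$ has the law of $h^2/G^2$.
\item[(b)] For $h,r>0$, the time $\inf\{u\ge0: B_u+ru=h\}$ has the inverse Gaussian law $I(h/r,h^2)$, with density $h(2\pi u^3)^{-1/2}e^{-(h-ru)^2/(2u)}$ on $(0,\infty)$.
\end{itemize}
We write $\log^+x=\log\max(1,x)$ and
\[
\ell(\delta)=\log_2\max\{1,\log(1/\delta)\},\qquad\delta>0,
\]
so that $\ell$ is non-increasing and $\ell(\delta)=\log_2\log(1/\delta)$ for $\delta\le1/e$.

Section~\ref{sec:mono} treats non-decreasing boundaries and Section~\ref{sec:gen} boundaries with bounded derivative. Section~\ref{sec:ex}, which the proofs do not use, contains examples and a matching lower bound.

\section{Number of steps for non-decreasing boundaries}\label{sec:mono}
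In this section the boundary satisfies \eqref{H1} and
\begin{gather}
\varphi\ \text{is non-decreasing and of class }\mathcal{C}^1,\tag{H2}\label{H2}\\
2\varphi'(t)\sqrt{1+t}\le1\quad\text{for all }t\ge0.\tag{H3}\label{H3}
\end{gather}
The additional growth condition imposed in \cite{HT} follows from \eqref{H3}.

\begin{Algo}[\cite{HT}]\label{algo1}
Fix $\epsilon>0$ and independent standard Gaussian variables $(G_n)_{n\ge0}$. Start from $T_0=0$, $H_0=\varphi(0)$ and set, for $n\ge0$,
\[
s_{n+1}=H_n^2/G_n^2,\qquad T_{n+1}=T_n+s_{n+1},\qquad H_{n+1}=\varphi(T_{n+1})-\varphi(T_n).
\]
Outcome: $\N_\epsilon=\inf\{n\ge1:H_n\le\epsilon\}$ and $\tau_\varphi^\epsilon=T_{\N_\epsilon}$.
\end{Algo}
For the analysis we let these sequences run for all $n$.

\begin{thm}\label{thm1}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}.
\begin{enumerate}
\item As $\epsilon\to0$, $\tau_\varphi^\epsilon$ converges in distribution to $\tau_\varphi$. Their distribution functions $F_\epsilon$ and $F$ satisfy
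\begin{equation}\label{eq:err1}
F_\epsilon(t-\epsilon)-\frac{3\sqrt\epsilon}{\sqrt{2\pi}}\le F(t)\le F_\epsilon(t),\qquad t\ge\epsilon.
\end{equation}
\item There is a universal constant $C_0$ such that, for every $\epsilon>0$,
\begin{equation}\label{eq:cost1}
\E[\N_\epsilon]\le \ell(\epsilon)+C_0\big(1+\log^+(2\varphi(0))\big).
\end{equation}
In particular $\E[\N_\epsilon]\le C\sqrt{|\log\epsilon|}$ for $\epsilon\le1/e$, with $C$ depending only on $\varphi(0)$.
\end{enumerate}
\end{thm}
This contains \cite[Theorem 1.1]{HT}. It also covers any explicit value of $C$, since by \eqref{eq:cost1} every $C>0$ is admissible once $\epsilon$ is small enough.

The proof rests on a proposition about the variable $\xi=1/(4G^2)$. Since $G^2/2$ has the Gamma law of shape $1/2$,
\[
\E[\xi^p]=8^{-p}\,\frac{\Gamma(1/2-p)}{\Gamma(1/2)},\qquad p<1/2.
\]
Recall that $\Gamma'(1/2)/\Gamma(1/2)=-\gamma-2\log2$, where $\gamma=0.577\ldots$ is Euler's constant. At $p=0$ the function above thus has value $1$ and derivative $\gamma-\log2<0$. We can therefore fix, once and for all, $\theta\in(0,1/2)$ such that
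\[
q:=\E[\xi^\theta]<1,
\]
and we put $C_0=5/(1-q)$. This constant is large, and we do not try to optimize it.

\begin{prop}\label{prop:key}
Let $(Y_n)_{n\ge1}$ be non-negative random variables such that $A:=\E[Y_1^\theta]<\infty$ and
\begin{equation}\label{eq:rec}
Y_{n+1}\le\xi_n\,Y_n\min(1,Y_n),\qquad n\ge1,
\end{equation}
where each $\xi_n$ has the law of $\xi$ and is independent of $Y_n$. Let $\delta>0$, and let $N$ be a random variable in $\{0,1,\dots,\infty\}$ such that $Y_n>\delta$ on $\{N>n\}$ for every $n\ge1$. Then
\[
\E[N]\le\ell(\delta)+C_0(1+\log^+A).
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Jensen's inequality, $\E[\xi^p]\le q^{p/\theta}\le1$ for $0<p\le\theta$. So the two bounds in \eqref{eq:rec} give
\[
\E[Y_{n+1}^\theta]\le q\,\E[Y_n^\theta]\qquad\text{and}\qquad \E[Y_{n+1}^p]\le\E[Y_n^{2p}],\quad 0<p\le\theta.
\]
Take $j=\lceil\ell(\delta)\rceil$ and $p=\theta2^{-j}$, so that $\delta^{-p}\le e^\theta<2$. For $k\ge0$, apply Markov's inequality, then the second bound $j$ times, then the first bound $k$ times:
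\[
\PP(N>1+k+j)\le\delta^{-p}\,\E[Y_{1+k+j}^{p}]\le2\,\E[Y_{1+k}^\theta]\le 2Aq^k.
\]
Since $q\le e^{-(1-q)}$, we have $2Aq^{k_0}\le1$ for $k_0=\lceil(1+\log^+A)/(1-q)\rceil$. Hence
\[
\E[N]=\sum_{n\ge0}\PP(N>n)\le1+k_0+j+\frac1{1-q}\le\ell(\delta)+\frac{5+\log^+A}{1-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}] ~\\
\textbf{Step 1. The number of steps.} For $n\ge1$ put
\[
Y_n=\frac{s_n}{a_{n-1}},\qquad\text{where}\quad a_n=\sqrt{1+T_n}\quad\text{and}\quad a_0=1.
\]
Integrating \eqref{H3} and using the inequality of arithmetic and geometric means, we get
\begin{equation}\label{eq:gap}
0\le H_n\le a_n-a_{n-1}=\frac{s_n}{a_n+a_{n-1}}\le\frac{s_n}{2\sqrt{a_na_{n-1}}}\le Y_n.
\end{equation}
The variable $\xi_n=1/(4G_n^2)$ is independent of $Y_n$, which is a function of $G_0,\dots,G_{n-1}$. By \eqref{eq:gap},
\[
Y_{n+1}=\xi_n\,\frac{4H_n^2}{a_n}\le\xi_n\,\frac{s_n^2}{a_n^2\,a_{n-1}}=\xi_n\,Y_n\,\frac{s_n}{1+T_n}.
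\]
The last fraction is at most $1$ because $s_n\le T_n$, and at most $Y_n$ because $1+T_n\ge a_{n-1}$. This is \eqref{eq:rec}. Moreover $Y_n\ge H_n>\epsilon$ on $\{\N_\epsilon>n\}$, and $\E[Y_1^\theta]=q\,(2\varphi(0))^{2\theta}$. Proposition~\ref{prop:key} with $\delta=\epsilon$ gives \eqref{eq:cost1}. In particular $\N_\epsilon$ is almost surely finite.

\medskip\noindent
\textbf{Step 2. The error.} Here we follow \cite{HT}. Suppose that $\varphi'\le\rho$ with $\rho\ge0$, and let $S$ be a finite stopping time of $B$. If $\varphi(S)-B_S\le\epsilon$ and $\tau_\varphi>S+\epsilon$, then
\[
B_{S+u}-B_S<\varphi(S+u)-B_S\le(1+\rho)\epsilon,\qquad0\le u\le\epsilon.
\]
The strong Markov property and (a) therefore yield
\begin{equation}\label{eq:late}
\PP\big(\varphi(S)-B_S\le\epsilon,\ \tau_\varphi>S+\epsilon\big)\le\PP\big(|G|<(1+\rho)\sqrt\epsilon\big)\le(1+\rho)\sqrt{\frac{2\epsilon}{\pi}}.
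\end{equation}

Now construct the times of the algorithm on the path of $B$, by
\[
T_0=0,\qquad T_{n+1}=\inf\{t\ge T_n:B_t=\varphi(T_n)\}.
\]
Then $\varphi(T_n)-B_{T_n}=H_n\ge0$. By the strong Markov property and (a), the sequence $(T_n)$ has the same law as in Algorithm~\ref{algo1}. On $[T_n,T_{n+1})$ we have $B_t<\varphi(T_n)\le\varphi(t)$, so $T_n\le\tau_\varphi$ for all $n$. Thus $S=T_{\N_\epsilon}$ is a finite stopping time with $S\le\tau_\varphi$ and $\varphi(S)-B_S\le\epsilon$. By \eqref{eq:late} with $\rho=1/2$,
\[
\PP(\tau_\varphi>S+\epsilon)\le\frac{3\sqrt\epsilon}{\sqrt{2\pi}}.
\]
Letting $\epsilon\to0$ shows that $\tau_\varphi$ is almost surely finite and that $S\to\tau_\varphi$ in probability. Finally, \eqref{eq:err1} follows from the inclusions
\begin{equation}\label{eq:incl}
\{\tau_\varphi\le t\}\subset\{S\le t\},\qquad\{S\le t-\epsilon\}\subset\{\tau_\varphi\le t\}\cup\{\tau_\varphi>S+\epsilon\}.
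\end{equation}
The proof is complete.
\end{proof}

\section{Number of steps for boundaries with bounded derivative}\label{sec:gen}
The same proposition applies to tilted lines, with a different weight. We keep \eqref{H1}, and replace \eqref{H2} and \eqref{H3} by the assumption that, for some $\rho_-,\rho_+>0$,
\begin{equation}\label{H4}
\varphi\ \text{is of class }\mathcal{C}^1\quad\text{and}\quad-\rho_-\le\varphi'(t)\le\rho_+\ \text{ for all }t\ge0.\tag{H4}
\end{equation}
The target is now $\tau_\varphi\wedge K$, for a fixed horizon $K>0$.

\begin{Algo}[\cite{HT}]\label{algo2}
Fix $\epsilon>0$ and $r>\rho_-$. Start from $T_0=0$, $H_0=\varphi(0)$. For $n\ge0$, given the past, draw $s_{n+1}$ from the law $I(H_n/r,H_n^2)$ and set
\[
T_{n+1}=T_n+s_{n+1},\qquad H_{n+1}=\varphi(T_{n+1})-\varphi(T_n)+rs_{n+1}.
\]
Outcome: $\N_{\epsilon,K}=\inf\{n\ge0:H_n\le\epsilon\text{ or }T_n\ge K\}$ and $\tau_\varphi^{\epsilon,K}=T_{\N_{\epsilon,K}}\wedge K$.
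\end{Algo}

\begin{thm}\label{thm2}
Assume \eqref{H1} and \eqref{H4}.
\begin{enumerate}
\item As $\epsilon\to0$, $\tau_\varphi^{\epsilon,K}$ converges in distribution to $\tau_\varphi\wedge K$. Their distribution functions $F_{\epsilon,K}$ and $F_K$ satisfy
\begin{equation}\label{eq:err2}
F_{\epsilon,K}(t-\epsilon)-(1+\rho_+)\sqrt{\frac{2\epsilon}{\pi}}\le F_K(t)\le F_{\epsilon,K}(t),\qquad t\ge\epsilon.
\end{equation}
\item For every $L\ge r+\sup\varphi'$ and every $\epsilon>0$,
\begin{equation}\label{eq:cost2}
\E[\N_{\epsilon,K}]\le\ell(L\epsilon)+C_0(1+4L^2K).
\end{equation}
\end{enumerate}
\end{thm}

Let us check that \eqref{eq:cost2} contains the two cost estimates of \cite[Theorem 2.1]{HT}. Given $L_0>0$, there is $\epsilon_0(L_0)\le1/e$ such that $\ell(L_0\epsilon)\le|\log\epsilon|$ for $\epsilon\le\epsilon_0(L_0)$. For these $\epsilon$ and any admissible $L\ge L_0$,
\[
\E[\N_{\epsilon,K}]\le(1+C_0+4C_0L^2K)\,|\log\epsilon|.
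\]
\begin{itemize}
\item Let $\kappa_0,\kappa_1>0$ be arbitrary, and suppose that $\rho_+\le\kappa_0$ and $(r+\kappa_0)K\le\kappa_1$. With $L=r+\kappa_0$ and $L_0=\kappa_0$ we obtain
\[
\E[\N_{\epsilon,K}]\le(a+br)|\log\epsilon|,\qquad a=1+C_0+4C_0\kappa_0\kappa_1,\quad b=4C_0\kappa_1.
\]
In \cite{HT} this is obtained for suitably small $\kappa_0$ and $\kappa_1$.
\item Let $\varphi$ be non-increasing. With $L=r$ and $L_0=\rho_-$ we obtain, whenever $r^2K\ge c>0$,
\[
\E[\N_{\epsilon,K}]\le a\,r^2K|\log\epsilon|,\qquad a=4C_0+(1+C_0)/c.
\]
The constants in this form of the bound cannot be uniform as $K\to0$, because $\N_{\epsilon,K}\ge1$ for $\epsilon<\varphi(0)$.
\end{itemize}

The inverse Gaussian law needs no computation. It suffices that a descending line is reached before the horizontal line with the same starting point, as the next statement records. Let $(\mathcal{F}_t)$ be the usual filtration of $B$.

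\begin{prop}\label{prop:tilt}
The sequences of Algorithm~\ref{algo2} can be constructed from $B$ so that, for every $n\ge0$:
\begin{enumerate}
\item $T_n$ is a finite stopping time, $T_n\le\tau_\varphi$ and $H_n=\varphi(T_n)-B_{T_n}>0$;
\item $s_{n+1}\le4H_n^2\,\xi_n$, where $\xi_n$ has the law of $\xi$ and is independent of $\mathcal{F}_{T_n}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:tilt}]
The first property holds for $n=0$. Assume it for $n$, put $W_u=B_{T_n+u}-B_{T_n}$, and define
\[
s_{n+1}=\inf\{u\ge0:W_u+ru=H_n\},\qquad\sigma=\inf\{u\ge0:W_u=H_n\}.
\]
By the strong Markov property and (b), $s_{n+1}$ has the required law given $\mathcal{F}_{T_n}$. For $t\in[T_n,T_{n+1})$ we have $B_t<\varphi(T_n)-r(t-T_n)\le\varphi(t)$, so $T_{n+1}\le\tau_\varphi$. Also $B_{T_{n+1}}=\varphi(T_n)-rs_{n+1}$, whence
\[
\varphi(T_{n+1})-B_{T_{n+1}}=H_{n+1}\ge(r-\rho_-)s_{n+1}>0.
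\]
Finally $s_{n+1}\le\sigma$, and by (a) the conditional law of $\xi_n=\sigma/(4H_n^2)$ given $\mathcal{F}_{T_n}$ is that of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}] ~\\
\textbf{Step 1. The number of steps.} We use the construction of Proposition~\ref{prop:tilt}. Note that $L>0$ and that $0<H_n\le Ls_n$ for $n\ge1$. Put $\lambda=4L^2$ and
\[
Y_n=\lambda s_n\,e^{\lambda(K-T_{n-1})}\,\mathbf{1}_{\{T_n<K\}},\qquad n\ge1.
\]
This variable is $\mathcal{F}_{T_n}$-measurable, hence independent of $\xi_n$. Since $\lambda s_{n+1}\le4\lambda H_n^2\xi_n\le\xi_n(\lambda s_n)^2$,
\[
Y_{n+1}\le\xi_n(\lambda s_n)^2\,e^{\lambda(K-T_n)}\,\mathbf{1}_{\{T_n<K\}}=\xi_n\,Y_n\cdot\lambda s_ne^{-\lambda s_n}.
\]
The last factor is at most $1$, and on $\{T_n<K\}$ it is at most $\lambda s_n\le Y_n$. Off this event $Y_n=Y_{n+1}=0$. So \eqref{eq:rec} holds.

On $\{\N_{\epsilon,K}>n\}$ we have $Y_n\ge\lambda s_n\ge4LH_n>L\epsilon$. Moreover $Y_1\le\lambda Ke^{\lambda K}\le e^{2\lambda K}$, so $\log^+\E[Y_1^\theta]\le\lambda K$. Proposition~\ref{prop:key} with $\delta=L\epsilon$ gives \eqref{eq:cost2}.

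\medskip\noindent
\textbf{Step 2. The error.} By Step 1, $S=T_{\N_{\epsilon,K}}$ is a finite stopping time, and $S\le\tau_\varphi$. If $\tau_\varphi\wedge K>(S\wedge K)+\epsilon$, then $S<K$, which forces $\varphi(S)-B_S\le\epsilon$ and $\tau_\varphi>S+\epsilon$. By \eqref{eq:late}, this has probability at most $(1+\rho_+)\sqrt{2\epsilon/\pi}$. Hence $S\wedge K\to\tau_\varphi\wedge K$ in probability, and the inclusions \eqref{eq:incl}, written for these two variables, give \eqref{eq:err2}.
\end{proof}

\section{Examples and optimality}\label{sec:ex}
We return to two boundaries which were studied numerically in \cite{HT}.

\subsection{The boundary $\varphi(t)=\sqrt{1+\alpha t}$}
For $0<\alpha\le1$, Theorem~\ref{thm1} applies and $\varphi'>0$. In this situation the leading term of \eqref{eq:cost1} cannot be improved.

\begin{prop}
Assume \eqref{H1}, \eqref{H2}, \eqref{H3}, and that $\varphi'>0$ on $\mathbb{R}_+$. Then $\E[\N_\epsilon]\sim\log_2\log(1/\epsilon)$ as $\epsilon\to0$.
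\end{prop}

\begin{proof}
By Step 2 in the proof of Theorem~\ref{thm1}, $T_\infty=\lim T_n$ is almost surely finite. So the random variable $c=\min\{1,\min_{[0,T_\infty]}\varphi'\}$ is positive, and $H_{n+1}\ge cH_n^2/G_n^2$. The sequence $u_n=-\log(cH_n)$ then satisfies $u_{n+1}\le2u_n+G_n^2$, whence
\[
u_n\le2^nV,\qquad V=|u_0|+\sum_{k\ge0}2^{-k-1}G_k^2<\infty\quad\text{a.s.}
\]
Since $u_{\N_\epsilon}\ge\log(1/\epsilon)$, we get $\N_\epsilon\ge\log_2\log(1/\epsilon)-\log_2V$ for $\epsilon<1$. Fatou's lemma gives $\liminf_{\epsilon\to0}\E[\N_\epsilon]/\ell(\epsilon)\ge1$, and \eqref{eq:cost1} gives the matching upper bound.
\end{proof}

\subsection{The boundary $\varphi(t)=\alpha+\beta\cos(\omega t)$}
For $\alpha,\beta,\omega>0$, Hypothesis \eqref{H4} holds with $\rho_\pm=\beta\omega$. For every $r>\beta\omega$ and every $K>0$, Theorem~\ref{thm2} gives
\[
\E[\N_{\epsilon,K}]\le\ell\big((r+\beta\omega)\epsilon\big)+C_0\big(1+4(r+\beta\omega)^2K\big).
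\]
Neither the slope nor the horizon has to be small, and the costs of precision and of horizon are added rather than multiplied. Theorem~\ref{thm2} also covers the Ornstein--Uhlenbeck example of \cite[Section 3.3]{HT}, which is reduced there by a time change to a boundary satisfying \eqref{H4}.

\end{document}
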